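\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eqd}{\stackrel{d}{=}}

\title[The Robin--Dirichlet identity for half-space SPDEs]{A continuum proof of the Robin--Dirichlet identity for half-space SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parekh's identity in law between the Robin and Dirichlet stochastic heat equations on a half-line. First, we use the Cameron--Martin formula to show that an integral operator built from one Brownian motion exchanges the generators of the two equations. Second, we deduce from It\^o's formula that this operator maps the Robin solution to the Dirichlet solution, in law as functions of space. Third, we differentiate at the origin, which gives both the identity and the existence of the boundary derivative appearing in it. No discrete model is used.
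\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Context}

This note is about trading a boundary condition for an initial condition in the equation
\begin{equation}\label{SHE}
\partial_TZ=\tfrac12\partial_X^2Z+Z\xi,\qquad T,X\ge0,\tag{SHE}
\end{equation}
driven by a space-time white noise $\xi$. At the origin one may impose the Robin condition $\partial_XZ(T,0)=AZ(T,0)$, with $A\in\R$, or the Dirichlet condition $Z(T,0)=0$. The two problems are linked by the main theorem of \cite{Par22}.

\begin{thm}[Parekh]\label{mr}
Fix $A\in\R$ and $T>0$. Let $Z_A$ solve \eqref{SHE} with Robin parameter $A$, starting from $\delta_0$. Let $Z_{Dir}$ solve \eqref{SHE} with the Dirichlet condition, starting from
\[
W(X):=e^{B_X-(A+\frac12)X},
\]
where $B$ is a standard Brownian motion independent of the noise. Then the limit below exists almost surely, and
\begin{equation}\label{identity}
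Z_A(T,0)\eqd\lim_{X\to0}\frac{Z_{Dir}(T,X)}{X}.
\end{equation}
\end{thm}

We first recall how this has been proved. The argument of \cite{Par22} starts from a symmetry of the half-space log-gamma polymer, obtained in \cite{BBC20} through half-space Macdonald processes, and passes to the limit on both sides. The Robin limit is taken from \cite{Wu20}. The Dirichlet limit and the existence of the boundary derivative require a long analysis of random walks conditioned to stay positive. A two-parameter version of \eqref{identity} was later proposed in \cite{BKL20}. Its stationary case was proved in \cite[Proposition 1.5]{GT24}, again from the log-gamma symmetry, using the convergence theorem of \cite{BC23}. We know of no earlier proof that avoids a discrete model. Matching moments is not enough, since they grow too fast to determine the law.

Our proof stays in the continuum. We show that, as processes in $X$,
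\begin{equation}\label{process}
Z_{Dir}(T,X)\eqd\int_0^X\frac{W(X)}{W(x)}\,Z_A(T,x)\,dx,
\end{equation}
with $W$ independent of $Z_A$ on the right. Dividing by $X$ and letting $X\to0$ gives Theorem \ref{mr}. The proof of \eqref{process} consists of one computation with the Cameron--Martin formula and one application of It\^o's formula. About \eqref{SHE} itself we need only a few textbook estimates, which are proved in the appendix. No result of \cite{Par22}, \cite{BBC20} or \cite{Wu20} is used.

Several of the ingredients have a history. The kernel $W(y)/W(x)$ is one layer of the O'Connell--Yor polymer \cite{OY01}, and maps of this form enter the intertwining arguments of \cite{GRSS23}. We were led to \eqref{process} by the Burke property of \cite{OY01} and the Darboux transformations of the heat equation in \cite{OW16}. For the delta Bose gas, which governs the moments of \eqref{SHE}, the analogous object is Baxter's $Q$-operator; see \cite{BD18}. The passage from generators to processes is the duality method of \cite[Section 4.4]{EK86}, applied to SPDEs for instance in \cite{Myt98}. The works closest in spirit are \cite{GQ24} and \cite{BL26}, which replace a discrete approximation by Gaussian integration by parts in order to prove invariance of Brownian motion for the KPZ equation. What we believe to be new is the generator identity of Proposition \ref{gen} and its use to prove \eqref{process}.

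The paper \cite{Par22} also proves a general polymer convergence theorem, and shows that the boundary derivative exists for other initial data and at all times simultaneously. These further results are not needed for Theorem \ref{mr}, and we do not reprove them.

\medskip
\noindent\textbf{Outline:} Section 2 states \eqref{process} precisely, deduces Theorem \ref{mr}, and describes the idea of the proof. Section 3 proves the identity between generators. Section 4 turns it into \eqref{process}. The standard estimates are in the appendix.

\section{Main Results}

We write $\ip vw=\int_0^\infty vw\,dx$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Time is restricted to an arbitrary bounded interval $[0,\tau]$. Constants $C$ may depend on $A$, $\tau$, the initial data and other fixed parameters, but they depend on $\eps$ only when written $C_\eps$.

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. The Dirichlet and Robin heat kernels on $\R_+$ are
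\begin{align*}
P^{D}_t(x,y)&=p_t(x-y)-p_t(x+y),\\
P^A_t(x,y)&=p_t(x-y)+p_t(x+y)-2A\int_0^\infty e^{-Az}p_t(x+y+z)\,dz;
\end{align*}
see \cite[Section 4]{CS18} for the second formula. Each is symmetric, forms a semigroup, and solves the heat equation with its boundary condition. We write $P$ for either one. For $x,y,z\ge0$ we have $p_t(x+y+z)\le p_t(x-y)e^{-z^2/2t}$, and therefore
\begin{equation}\label{kernel}
|P_t(x,y)|\le Cp_t(x-y),\qquad |\partial_x^kP_t(x,y)|\le Ct^{-k/2}p_{2t}(x-y)\quad(k=1,2).
\end{equation}

\begin{defn}[Mild Solution]
The solution of \eqref{SHE} with initial data $\mu$ is the chaos series obtained by iterating the It\^o--Walsh equation \cite{Wal86}
\begin{equation}\label{mild}
u_t(x)=P_t\mu(x)+\int_0^t\!\!\int_0^\infty P_{t-r}(x,y)\,u_r(y)\,\xi(dr,dy),
\end{equation}
where $P$ is the kernel for the boundary condition in question.
\end{defn}

We use jointly measurable versions throughout. The next proposition lists the standard facts that we need.

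\begin{prop}\label{std}
Let $\mu$ be $\delta_0$, or $W$, or a function in $C_c((0,\infty))$.
\begin{enumerate}
\item (Moments) The series converges and solves \eqref{mild}. For each $q\ge2$,
\[
\|u_t(x)\|_q\le C\int_0^\infty p_t(x-y)\|\mu(y)\|_q\,dy,
\]
where the integral means $p_t(x)$ if $\mu=\delta_0$.
\item (Continuity) For each $T>0$, $u_T$ has a version that is continuous on $[0,\infty)$.
\item (Time reversal) Let $V$ be the Dirichlet solution started from $g_0\in C_c((0,\infty))$, driven by a noise independent of $B$. Then $\ip W{V_T}\eqd\ip{Z_{Dir}(T,\cdot)}{g_0}$.
\end{enumerate}
\end{prop}

For $0\le x\le y$ put $K(x,y):=W(y)/W(x)$, and define the random operators
\[
Kf(y):=\int_0^yK(x,y)f(x)\,dx,\qquad K^*g(x):=\int_x^\infty K(x,y)g(y)\,dy .
\]
Thus $\ip{Kf}g=\ip f{K^*g}$. The precise form of \eqref{process} is as follows.

\begin{thm}\label{thm2}
Fix $A\in\R$ and $T>0$, and take $Z_A$ independent of $B$. Then $Z_{Dir}(T,\cdot)$ and $KZ_A(T,\cdot)$ have the same law in $C([0,\infty))$.
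\end{thm}

\begin{proof}[Proof of Theorem \ref{mr}]
The functions $W$ and $Z_A(T,\cdot)$ are continuous, so almost surely
\[
\frac1X\int_0^X\frac{W(X)}{W(x)}Z_A(T,x)\,dx\longrightarrow Z_A(T,0)\qquad\text{as }X\to0.
\]
The set of $h\in C([0,\infty))$ for which $h(X)/X$ converges as $X\to0$ is Borel, and the limit is a Borel function on that set. By Theorem \ref{thm2}, $Z_{Dir}(T,\cdot)$ lies in this set almost surely, and its limit has the law of $Z_A(T,0)$.
\end{proof}

Here is the idea behind Theorem \ref{thm2}. Without noise, $\partial_x+A$ maps Dirichlet solutions of the heat equation to Robin solutions. Its inverse has kernel $e^{-A(y-x)}=\E K(x,y)$. It turns out that the Brownian factor in $K$ is exactly what is needed to keep this correspondence when the noise is present. To see this, fix $\lambda\in\R$ and set, for the rest of the paper,
\[
F(r):=e^{i\lambda r}.
\]
We will show that $\E F(\ip{Kf}g)$ changes at the same rate whether $f$ evolves by the Robin equation or $g$ evolves by the Dirichlet equation. Running either evolution for time $T$ must then give the same result.

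\section{An identity between the two generators}

The only source of randomness in this section is $B$. Fix $L>0$ and real functions $f,g\in C^2([0,\infty))$ that vanish on $[L,\infty)$. Put
\[
\psi:=Kf,\qquad \phi:=K^*g,\qquad \Lambda:=\ip\psi g=\ip f\phi .
\]

\begin{prop}\label{gen}
If $f'(0)=Af(0)$ and $g(0)=0$, then
\begin{equation}\label{geneq}
\E\big[F'(\Lambda)\ip{f''}\phi+F''(\Lambda)\ip{f^2}{\phi^2}\big]
=\E\big[F'(\Lambda)\ip{g''}\psi+F''(\Lambda)\ip{g^2}{\psi^2}\big].
\end{equation}
\end{prop}

We would like to integrate by parts in the terms containing $f''$ and $g''$. The kernel $K$ is too rough for this, but we will see that
\[
N(x,y):=\E\big[F'(\Lambda)K(x,y)\big],\qquad 0\le x\le y\le L,
\]
is not. The reason is that the rough factors cancel in the product
\[
m(z):=\psi(z)\phi(z)=\Big(\int_0^z\frac fW\Big)\Big(\int_z^L gW\Big).
\]
Hence $m$ is continuously differentiable, with
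\begin{equation}\label{m}
m'=f\phi-g\psi,\qquad m(0)=m(L)=0 .
\end{equation}

\begin{lem}\label{N}
Define the random polynomial
\[
\theta(r):=A^2F'(\Lambda)+(1-2A)F''(\Lambda)\,r+F'''(\Lambda)\,r^2 .
\]
For $0<x<y<L$,
\begin{align}
\partial_xN&=\E\big[K(x,y)\big(AF'(\Lambda)-F''(\Lambda)m(x)\big)\big],\label{Nx}\\
\partial_yN&=\E\big[K(x,y)\big(-AF'(\Lambda)+F''(\Lambda)m(y)\big)\big],\label{Ny}\\
\partial_x^2N&=\E\big[K(x,y)\big(\theta(m(x))-F''(\Lambda)m'(x)\big)\big],\label{Nxx}\\
\partial_y^2N&=\E\big[K(x,y)\big(\theta(m(y))+F''(\Lambda)m'(y)\big)\big].\label{Nyy}
\end{align}
These derivatives, and $N$ itself, extend continuously to $0\le x\le y\le L$.
\end{lem}

\begin{proof}
For a functional $G$ of $B$, let $\widetilde G$ be its value on the shifted path $z\mapsto B_z+|[0,z]\cap[x,y]|$, where $|\cdot|$ denotes length. Note that $\widetilde G$ depends on $(x,y)$. Since $K(x,y)=e^{-A(y-x)}e^{B_y-B_x-(y-x)/2}$, the Cameron--Martin formula reads
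\begin{equation}\label{CM}
\E[K(x,y)\,G]=e^{-A(y-x)}\,\E\widetilde G .
\end{equation}
In particular $N(x,y)=e^{-A(y-x)}\,\E F'(\widetilde\Lambda)$.

The shift multiplies $K(\alpha,\beta)$ by $e^{\ell}$, where $\ell=|[\alpha,\beta]\cap[x,y]|$. Thus
\begin{align*}
\widetilde\Lambda&=\iint_{\alpha<\beta}f(\alpha)K(\alpha,\beta)g(\beta)\,e^{\ell}\,d\alpha\,d\beta,\\
\widetilde m(z)&=\iint_{\alpha<z<\beta}f(\alpha)K(\alpha,\beta)g(\beta)\,e^{\ell}\,d\alpha\,d\beta .
\end{align*}
For almost every $(\alpha,\beta)$ we have $\partial_y\ell=1_{\{\alpha<y<\beta\}}$ and $\partial_x\ell=-1_{\{\alpha<x<\beta\}}$. Therefore
\begin{align*}
\partial_y\widetilde\Lambda&=\widetilde m(y)=e^{y}\Big(\int_0^y\frac{f(\alpha)}{W(\alpha)}e^{-(\alpha\vee x)}d\alpha\Big)\Big(\int_y^LgW\Big),\\
-\partial_x\widetilde\Lambda&=\widetilde m(x)=e^{-x}\Big(\int_0^x\frac fW\Big)\Big(\int_x^Lg(\beta)W(\beta)e^{\beta\wedge y}d\beta\Big).
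\end{align*}
We differentiate these products once more. Writing $\widetilde m'=f\widetilde\phi-g\widetilde\psi$ for the shifted version of $m'$, we obtain
\[
\partial_y^2\widetilde\Lambda=\widetilde m(y)+\widetilde m'(y),\qquad
\partial_x^2\widetilde\Lambda=\widetilde m(x)-\widetilde m'(x).
\]
All these quantities are continuous on $0\le x\le y\le L$. They are bounded there by $C\exp(2\sup_{[0,L]}|B|)$, which has moments of every order. We may therefore differentiate $e^{-A(y-x)}\E F'(\widetilde\Lambda)$ twice under the expectation, and the derivatives are continuous up to the boundary. Applying \eqref{CM} to the results gives \eqref{Nx}--\eqref{Nyy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
Double integrals are over $0<x<y<L$. By Fubini's theorem and two integrations by parts in each variable,
\begin{align*}
\E\big[F'(\Lambda)\big(\ip{g''}\psi-\ip{f''}\phi\big)\big]
&=\iint\big(f(x)g''(y)-f''(x)g(y)\big)N\,dx\,dy\\
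&=\iint f(x)g(y)\big(\partial_y^2N-\partial_x^2N\big)\,dx\,dy+b_1+b_2+b_3,
\end{align*}
with boundary terms
\begin{align*}
b_1&=-\int_0^L(fg)'(z)\,N(z,z)\,dz,\\
b_2&=\int_0^Lf(z)g(z)\,(\partial_xN+\partial_yN)(z,z)\,dz,\\
b_3&=\int_0^Lg(y)\big(f'(0)N(0,y)-f(0)\,\partial_xN(0,y)\big)\,dy .
\end{align*}
All three vanish. Since $N(z,z)=\E F'(\Lambda)$ is constant, $b_1=f(0)g(0)\,\E F'(\Lambda)$, which is zero by the Dirichlet condition. Adding \eqref{Nx} and \eqref{Ny} on the diagonal gives $b_2=0$. Finally, $m(0)=0$ and \eqref{Nx} give $\partial_xN(0,y)=AN(0,y)$, so $b_3=0$ by the Robin condition.

In the remaining term we insert \eqref{Nyy} and integrate out $x$, and we insert \eqref{Nxx} and integrate out $y$. The result is
\begin{multline*}
\E\int_0^L\Big[g\psi\,\big(\theta(m)+F''(\Lambda)m'\big)-f\phi\,\big(\theta(m)-F''(\Lambda)m'\big)\Big]dz\\
=-\E\int_0^L\theta(m)\,m'\,dz+\E\Big[F''(\Lambda)\int_0^L\big(f^2\phi^2-g^2\psi^2\big)\,dz\Big],
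\end{multline*}
where we used $m'=f\phi-g\psi$ twice. The first integral on the right is zero, because $\theta(m)m'$ is the derivative of a polynomial in $m$ and $m(0)=m(L)$. This proves \eqref{geneq}.
\end{proof}

\section{Duality of the Robin and Dirichlet equations}

In this section we prove Theorem \ref{thm2}. Solutions of \eqref{SHE} are not $C^2$, so we smooth each of them with its own heat kernel before applying Proposition \ref{gen}. This smoothing enforces the boundary conditions and commutes with the drift. The only error is in the It\^o term, which contains no derivatives.

\subsection{Weighted norms}

Put $a:=|A|+3$. For a random function $v$ on $\R_+$, define
\[
[v]_-:=\big\|e^{-ax}v(x)\big\|_{L^4(\Omega\times\R_+)},\qquad
[v]_+:=\big\|e^{(a+1)x}v(x)\big\|_{L^4(\Omega\times\R_+)} .
\]

\begin{lem}\label{norms}
Let $0<\eps\le1$.
\begin{enumerate}
\item If $[v]_\pm<\infty$, then $[P_\eps v]_\pm\le C[v]_\pm$, and $[P_\eps v-v]_\pm\to0$ as $\eps\to0$. Also $[(P_\eps v)^{(k)}]_\pm\le C_\eps[v]_\pm$ for $k=1,2$.
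\item If $v$ is independent of $B$, then $[Kv]_-\le[v]_-$ and $[K^*v]_+\le[v]_+$.
\item $\E\ip{|v|}{|w|}\le[v]_-[w]_+$ and $\E\ip{v^2}{w^2}\le[v]_-^2[w]_+^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds in (1) follow from \eqref{kernel} and Young's inequality. The convergence is clear for $v\in C_c((0,\infty))$. It extends to deterministic $v$ by density, and to random $v$ by dominated convergence on $\Omega$.

For (2), note that
\begin{equation}\label{K4}
\|K(x,y)\|_4=e^{(\frac32-A)(y-x)}\le e^{(a-1)(y-x)} .
\end{equation}
By independence and Minkowski's inequality,
\[
e^{-ay}\|Kv(y)\|_4\le\int_0^ye^{-(y-x)}\,e^{-ax}\|v(x)\|_4\,dx ,
\]
and Young's inequality gives the first bound. The proof for $K^*$ is the same. Part (3) is H\"older's inequality.
\end{proof}

It follows that \eqref{geneq} holds without compact support. It is enough that $f,g\in C^2([0,\infty))$ satisfy the boundary conditions and that $[f^{(k)}]_-$ and $[g^{(k)}]_+$ are finite for $k=0,1,2$. Indeed, multiply $f$ and $g$ by $\chi(x/n)$, where $\chi$ is a smooth cutoff equal to $1$ near the origin. This preserves the boundary conditions. The functions and their first two derivatives converge in these norms as $n\to\infty$, so each term of \eqref{geneq} converges by parts (2) and (3) of the lemma.

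\subsection{Proof of Theorem \ref{thm2}}

Fix a real $g_0\in C_c((0,\infty))$. Let $R_s:=Z_A(s,\cdot)$, and let $V_t$ be the Dirichlet solution started from $g_0$. We take $R$, $V$ and $B$ independent. Proposition \ref{std}(1) gives
\begin{equation}\label{RV}
[R_s]_-\le Cs^{-3/8},\qquad [V_t]_+\le C .
\end{equation}
For $s,t\ge0$ and $0<\eps\le1$, set
\[
f:=P^A_\eps R_s,\qquad g:=P^D_\eps V_t,\qquad \Lambda:=\ip{Kf}g,\qquad H_\eps(s,t):=\E F(\Lambda).
\]
Here $R_0=\delta_0$, and we suppress the dependence of $f,g,\Lambda$ on $(\eps,s,t)$.

\medskip
\noindent\textit{Step 1: It\^o's formula.} Let $(u,P)$ be $(R,P^A)$ or $(V,P^D)$. Let $\varphi$ be a deterministic function, with $[\varphi]_+<\infty$ in the first case and $[\varphi]_-<\infty$ in the second. By \eqref{mild}, the semigroup property and the stochastic Fubini theorem,
\[
P_\eps u_s=P_{s+\eps}u_0+\int_0^s\!\!\int_0^\infty P_{s+\eps-r}(\cdot,y)\,u_r(y)\,\xi(dr,dy).
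\]
Substitute $P_{s+\eps-r}=P_\eps+\frac12\int_r^s\partial_x^2P_{\sigma+\eps-r}\,d\sigma$, pair with $\varphi$, and exchange the integrals again. This gives the usual weak form
\[
\ip{P_\eps u_s}\varphi=\ip{P_\eps u_0}\varphi+\frac12\int_0^s\ip{(P_\eps u_r)''}\varphi\,dr+\int_0^s\!\!\int_0^\infty u_r(y)P_\eps\varphi(y)\,\xi(dr,dy).
\]
The exchanges are justified by Proposition \ref{std}(1), since every kernel that occurs is bounded by $C_\eps\,p_{2\tau+2}(x-y)$. The last term is a square-integrable martingale, by Lemma \ref{norms} and \eqref{RV}.

Now condition on $(B,V)$, take $u=R$ and $\varphi=K^*g$, and apply It\^o's formula to $F$. Then do the same with $u=V$ and $\varphi=Kf$, conditionally on $(B,R)$. Taking expectations, we get
\begin{equation}\label{ito}
H_\eps(s,t)=H_\eps(0,t)+\frac12\int_0^sh^A_\eps(r,t)\,dr=H_\eps(s,0)+\frac12\int_0^th^D_\eps(s,r)\,dr,
\end{equation}
where
\begin{align*}
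h^A_\eps(s,t)&:=\E\big[F'(\Lambda)\ip{f''}{K^*g}+F''(\Lambda)\ip{R_s^2}{(P^A_\eps K^*g)^2}\big],\\
h^D_\eps(s,t)&:=\E\big[F'(\Lambda)\ip{g''}{Kf}+F''(\Lambda)\ip{V_t^2}{(P^D_\eps Kf)^2}\big].
\end{align*}
Both functions are bounded by $C_\eps s^{-3/4}$ for $s>0$, again by Lemma \ref{norms} and \eqref{RV}. Integrate each of them over the triangle $\Delta_T=\{s,t\ge0:\ s+t\le T\}$, using \eqref{ito}. The integrals of $H_\eps$ along the hypotenuse cancel in the difference, which leaves
\begin{equation}\label{triangle}
\int_0^T\big(H_\eps(r,0)-H_\eps(0,r)\big)\,dr=\frac12\iint_{\Delta_T}\big(h^A_\eps-h^D_\eps\big)\,ds\,dt .
\end{equation}

\medskip
\noindent\textit{Step 2: The right side of \eqref{triangle} tends to zero.} Fix $s,t>0$ and condition on $(R,V)$. By Lemma \ref{norms}(1) and the boundary conditions of the kernels, $f$ and $g$ almost surely satisfy the hypotheses of \eqref{geneq}, in the extended form of Section 4.1. Subtracting \eqref{geneq} removes both drift terms, and we obtain
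\begin{align*}
|h^A_\eps-h^D_\eps|(s,t)\le{}&\lambda^2\,\E\big|\ip{R_s^2}{(P^A_\eps K^*g)^2}-\ip{f^2}{(K^*g)^2}\big|\\
&+\lambda^2\,\E\big|\ip{V_t^2}{(P^D_\eps Kf)^2}-\ip{g^2}{(Kf)^2}\big| .
\end{align*}
By Lemma \ref{norms}(1) and (2), as $\eps\to0$,
\begin{align*}
f\to R_s,\quad Kf\to KR_s,\quad P^D_\eps Kf\to KR_s\qquad&\text{in }[\cdot]_-,\\
g\to V_t,\quad K^*g\to K^*V_t,\quad P^A_\eps K^*g\to K^*V_t\qquad&\text{in }[\cdot]_+ .
\end{align*}
By Lemma \ref{norms}(3), the products $R_s\cdot P_\eps^AK^*g$ and $f\cdot K^*g$ therefore both converge to $R_s\cdot K^*V_t$ in $L^2(\Omega\times\R_+)$. Likewise $V_t\cdot P^D_\eps Kf$ and $g\cdot Kf$ both converge to $V_t\cdot KR_s$. Hence $h^A_\eps-h^D_\eps\to0$ pointwise. The same lemma gives
\[
|h^A_\eps-h^D_\eps|(s,t)\le C[R_s]_-^2[V_t]_+^2\le Cs^{-3/4}
\]
uniformly in $\eps$, so dominated convergence applies.

\medskip
\noindent\textit{Step 3: The left side of \eqref{triangle}.} By the symmetry of the heat kernels,
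\[
H_\eps(r,0)=\E F\big(\ip{R_r}{P^A_\eps K^*P^D_\eps g_0}\big),\qquad
H_\eps(0,r)=\E F\big(\ip{P^D_\eps w_\eps}{V_r}\big),
\]
where $w_\eps(y):=\int_0^yK(x,y)P^A_\eps(x,0)\,dx$. Lemma \ref{norms} shows that $P^A_\eps K^*P^D_\eps g_0\to K^*g_0$ in $[\cdot]_+$.

Next, $P^A_\eps(x,0)$ is bounded by $Cp_\eps(x)$ and has total mass $1+O(\sqrt\eps)$, while $x\mapsto K(x,y)$ is continuous in $L^4(\Omega)$. So $w_\eps(y)\to K(0,y)=W(y)$ in $L^4(\Omega)$ for each $y>0$. Moreover $\|w_\eps(y)\|_4\le Ce^{(a-1)y}$ by \eqref{K4}. Thus $w_\eps\to W$ in $[\cdot]_-$, and then also $P^D_\eps w_\eps\to W$ in $[\cdot]_-$.

Since $F$ is Lipschitz, Lemma \ref{norms}(3) and \eqref{RV} now give
\[
H_\eps(r,0)\to\E F\big(\ip{KR_r}{g_0}\big),\qquad H_\eps(0,r)\to\E F\big(\ip W{V_r}\big),
\]
locally uniformly in $r>0$. The functions on the left are bounded by $1$, and they are continuous in $r$ by \eqref{ito}. The limits are therefore bounded and continuous too. By \eqref{triangle} and Step 2, they have the same integral over $[0,T]$ for every $T$, so they coincide.

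As $\lambda$ was arbitrary, we conclude that for every $T>0$,
\[
\ip{KZ_A(T,\cdot)}{g_0}\eqd\ip W{V_T}\eqd\ip{Z_{Dir}(T,\cdot)}{g_0},
\]
the second equality being Proposition \ref{std}(3). Both $KZ_A(T,\cdot)$ and $Z_{Dir}(T,\cdot)$ are continuous. Letting $g_0$ approximate a linear combination of Dirac masses shows that they have the same finite-dimensional distributions. This proves Theorem \ref{thm2}. \qed

\appendix
\section{A priori estimates}

We prove Proposition \ref{std}. The arguments are the usual ones for \eqref{SHE}, as in \cite{Wal86}. Compare \cite[Section 2]{GT24} for the Robin case.

\begin{proof}[Proof of Proposition \ref{std}]
(1) Iterating \eqref{mild} gives $u_t(x)=\int\mathcal Z_t(x,y)\,\mu(dy)$, where $\mathcal Z=\sum_{n\ge0}\mathcal Z^{(n)}$ and
\begin{equation}\label{chaos}
\mathcal Z^{(n)}_t(x,y)=\int_{0<t_1<\dots<t_n<t}\int_{\R_+^n}\prod_{j=0}^nP_{t_{j+1}-t_j}(x_{j+1},x_j)\prod_{j=1}^n\xi(dt_j,dx_j).
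\end{equation}
Here $(t_0,x_0)=(0,y)$ and $(t_{n+1},x_{n+1})=(t,x)$. By It\^o's isometry, \eqref{kernel}, and the identity $p_t^2=(4\pi t)^{-1/2}p_{t/2}$,
\begin{align*}
\|\mathcal Z^{(n)}_t(x,y)\|_2^2&\le C^{n+1}p_{t/2}(x-y)\int_{0<t_1<\dots<t_n<t}\prod_{j=0}^n(t_{j+1}-t_j)^{-1/2}\,dt_1\cdots dt_n\\
&\le\frac{C^{n+1}t^{n/2}}{\Gamma(\frac{n+1}2)}\,p_t(x-y)^2 .
\end{align*}
An element $G$ of the $n$th Wiener chaos satisfies $\|G\|_q\le(q-1)^{n/2}\|G\|_2$ for $q\ge2$ \cite[Theorem 5.10]{Jan97}. Hence
\[
\sum_{n\ge0}\|\mathcal Z^{(n)}_t(x,y)\|_q\le Cp_t(x-y).
\]
Minkowski's inequality and the independence of $\mu$ and $\xi$ give the stated bound. Each term of the series is the stochastic convolution of the preceding one, so the sum solves \eqref{mild}.

(2) The function $P_T\mu$ is continuous, so we consider the stochastic integral $I(x)$ in \eqref{mild} at time $T$. Using \eqref{kernel} directly when $|x-x'|\ge\sqrt t$, and with the mean value theorem otherwise, we have
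\[
|P_t(x,y)-P_t(x',y)|\le C\Big(\frac{|x-x'|}{\sqrt t}\Big)^{1/4}\big(p_{2t}(x-y)+p_{2t}(x'-y)\big).
\]
By (1), $\|u_r(y)\|_q$ is at most $Cp_r(y)$ or $Ce^{Cy}$. In either case, for $x$ in a bounded set,
\[
\int_0^\infty p_{2(T-r)}(x-y)^2\,\|u_r(y)\|_q^2\,dy\le Cr^{-1/2}(T-r)^{-1/2}.
\]
The Burkholder--Davis--Gundy and Minkowski inequalities then yield, for $x,x'$ in a bounded set,
\[
\|I(x)-I(x')\|_q^2\le C|x-x'|^{1/2}\int_0^Tr^{-1/2}(T-r)^{-3/4}\,dr\le C|x-x'|^{1/2}.
\]
Kolmogorov's criterion with $q>4$ gives a continuous version.

(3) Take $P=P^D$. Since $P$ is symmetric, \eqref{chaos} shows that replacing $\xi(t,\cdot)$ by $\xi(T-t,\cdot)$ turns $\mathcal Z_T(x,y)$ into $\mathcal Z_T(y,x)$. It therefore turns
\[
\ip W{V_T}=\iint W(x)\mathcal Z_T(x,y)g_0(y)\,dx\,dy
\]
into
\[
\iint g_0(y)\mathcal Z_T(y,x)W(x)\,dx\,dy=\ip{Z_{Dir}(T,\cdot)}{g_0}.
\]
The integrals converge absolutely by the bound in (1). The reversed noise is again a white noise independent of $B$, so the two variables have the same law.
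\end{proof}

\end{document}
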